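\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathscr M}
\newcommand{\haus}{\mathscr H}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{Lip}

\title{\textbf{A short proof of the splitting theorem\\ for capillary graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Colombo, Farina, Magliaro, Mari and
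Rigoli on the splitting of stable capillary graphs. It uses neither a gradient
estimate nor a geometric Poincar\'e inequality, and it shows that several
assumptions, among them the lower bound on the sectional curvature, are
superfluous. We also recover their theorem for general quasilinear operators
and their classification of CMC capillary graphs over domains of $\R^2$ and
$\R^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The free surface of a liquid at rest in a vertical tube with cross-section
$\Omega$ is a graph whose mean curvature is proportional to its height, and
which meets the walls at a constant angle \cite{finn}. If the height is also
required to be constant along each wall, and the linear law is replaced by an
arbitrary $f\in C^1(\R)$, one arrives at the overdetermined problem
\begin{equation}\label{eq_cap}
\left\{\begin{array}{ll}
\MM[u]+f(u)=0 & \text{in }\Omega,\\[0.1cm]
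u=b_j,\quad \partial_\eta u=c_j & \text{on }\partial_j\Omega,
\end{array}\right.
\qquad
\MM[u]=\diver\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right),
\end{equation}
with constants $b_j,c_j$. Throughout the paper:
\begin{itemize}
\item $\Omega$ is a $C^2$ domain in a complete Riemannian manifold $M^n$,
$n\ge2$, with interior unit normal $\eta$ and boundary components
$\partial_j\Omega$, possibly infinitely many;
\item $\partial_\star\Omega$ is the union of the components with $c_j\ne0$;
\item $r$ is the distance from a fixed origin, and $B_R=\{r<R\}$.
\end{itemize}

In $\R^n$, bounded domains were treated by Serrin \cite{serrin}, and exterior
domains by Reichel \cite{reichel} and Sirakov \cite{sirakov}, with the moving
plane method. For unbounded boundaries, Colombo, Mari and Rigoli \cite{cmr}
proved a splitting theorem when $f$ is constant. Planar domains with connected
boundary were studied by Cui \cite{cui} for minimal graphs, and by Lian and
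Sicbaldi \cite{ls} for bounded solutions. Recently Colombo, Farina, Magliaro,
Mari and Rigoli \cite[Theorem 8]{cfmmr} obtained a splitting theorem for
general $f$ and for \emph{stable} solutions, that is, those with non-negative
second variation. Our purpose is to give a simpler proof of their theorem. We
prove it in the following stronger form.

\begin{theorem}\label{teo_main}
Suppose that $\Ric\ge0$ in $\Omega$ and that $|\Omega\cap B_R|=O(R^2\log R)$
as $R\to\infty$. Let $u\in C^2(\overline\Omega)$ be a stable solution of
\eqref{eq_cap} for which one of the following holds:
\begin{itemize}
\item[(I)] for some $b\in\R$,
\[
\sup_\Omega\,(u-b)f(u)<\infty,\qquad
\int_{\partial_\star\Omega\cap B_R}|u-b|\,d\haus^{n-1}=O(R^2\log R);
\]
\item[(II)] $f'(u)\le0$ in $\Omega$, $\inf_\Omega u>-\infty$ and
$\sup_j|c_j|<\infty$.
\end{itemize}
Let $X$ be a bounded $C^1$ Killing field on $\overline\Omega$ such that
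\begin{equation}\label{eq_X}
c_j\ip{\eta}{X}\ge0\ \text{ on every }\partial_j\Omega,\qquad
c_j\ip{\eta}{X}\not\equiv0\ \text{ on some }\partial_j\Omega .
\end{equation}
Then:
\begin{itemize}
\item[i)] $\Omega$ is a Riemannian product $(0,T)\times N$, where $T\le\infty$
and $N$ is a complete, totally geodesic hypersurface of $M$;
\item[ii)] $u$ is a strictly monotone function of $t\in(0,T)$ alone;
\item[iii)] $\ip{\partial_t}{X}$ is constant.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 8]{cfmmr} it is further assumed that $u\in C^3(\Omega)$, that
$\inf_\Omega u>-\infty$ and that $|\Omega\cap B_R|=o(R^2\log R)$. In place of
(I) or (II), one of the following is required:
\begin{itemize}
\item[(A)] $-C_0\le f(u)\le0$, and $u$ equals a constant $b$ on
$\partial_\star\Omega$;
\item[(B)] $-C_0\le f(u)\le0$, $u$ is bounded on $\partial_\star\Omega$, and
$\haus^{n-1}(\partial_\star\Omega\cap\{u\ne b\}\cap B_R)=o(R^2\log R)$ for
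some $b$;
\item[(C)] $u$ is bounded, and equals a constant $b$ on
$\partial_\star\Omega$;
\item[(D)] $|f(u)|\le C_0$, $f'(u)\le0$, $\sup_j|c_j|<\infty$, and the
sectional curvature of $M$ is bounded below.
\end{itemize}
Under (A) or (B) we have $(u-b)f(u)\le C_0(b-\inf u)_+$, and under (C) this
product is bounded. Thus each of (A), (B), (C) implies (I), while (D) implies
(II). In particular, the bounds on $f(u)$ and on the sectional curvature in
(D) can be dropped.
\end{remark}

The same argument gives the classification of CMC graphs in
\cite[Theorems 3 and 5]{cfmmr}, which are the cases $n=2,3$ of the next
statement. For $\Omega\subseteq\R^n$, call $\partial_j\Omega$
\emph{transverse} if there is a vector $v\neq0$ such that $\ip{\eta}{v}$ does
not change sign on $\partial_j\Omega$ and, when $n\ge3$, does not vanish
identically there. By a \emph{slab} we mean the region between two parallel
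hyperplanes.

\begin{theorem}\label{teo_CMC}
Let $\Omega\subseteq\R^n$ satisfy $|\Omega\cap B_R|=O(R^2\log R)$, which is
automatic if $n=2$. Let $u\in C^2(\overline\Omega)$ be a non-constant solution
of \eqref{eq_cap} with $f\equiv H\in\R$ and $\inf_\Omega u>-\infty$.
\begin{itemize}
\item[(i)] If $\partial\Omega$ is a single transverse component, then $n=2$,
and both $\Omega$ and the graph of $u$ are half-planes.
\item[(ii)] If $\partial\Omega$ is disconnected and $\partial_\star\Omega$ is
a single transverse component, then $\Omega$ is a slab and the graph is a
monotone piece of a circular cylinder.
\item[(iii)] Let $\partial_\star\Omega=\partial_1\Omega\cup\partial_2\Omega$
with $c_1c_2<0$. Suppose that, for some $v\ne0$, $\ip{\eta}{v}\ge0$ on
$\partial_1\Omega$ and $\ip{\eta}{v}\le0$ on $\partial_2\Omega$, with
$\ip{\eta}{v}\not\equiv0$ on $\partial_\star\Omega$ if $n\ge3$. Then $\Omega$
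is a slab and the graph is a monotone piece of a circular cylinder or of a
hyperplane.
\item[(iv)] Let $\partial_\star\Omega=\partial_1\Omega\cup\partial_2\Omega$
with both components transverse. If a subset of
$\Gamma=\{x\in\Omega:u(x)=\inf_\Omega u\}$ disconnects $\Omega$, then $\Omega$
is a slab and the graph is a piece of a circular cylinder. Such a subset
exists if $\inf_\Omega u<b_j$ for all $j\ge3$ and either
$\haus^{n-1}(\Gamma)>0$, or $n=2$ and $\Gamma$ has an accumulation point in
$\overline\Omega$.
\end{itemize}
\end{theorem}

Let us describe what is borrowed and what is new. The only earlier proof known
to us is that of \cite{cfmmr}, which builds on \cite{fv,fmv,cmr}. We keep its
four stages, and simplify each of them.

\emph{Cut-off functions.} One first bounds the area of the graph. Under (I) we
use the classical calibration argument, as in \cite{fsv,cfmmr}, with one test
function for all cases. Under (D), the proof in \cite{cfmmr} goes through a
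global gradient estimate, which needs the Hessian comparison theorem. We get
the area bound directly from two integrations by parts. Their model is the
integral proof of the interior gradient bound, see \cite{bdm},
\cite[Section 16.2]{gt} and, for manifolds with $\Ric\ge0$, \cite{cmr2}.

\emph{Monotonicity.} One next shows that $w=\ip{\nabla u}{X}$ is positive. In
\cite{cfmmr} this is done by constructing a positive solution of the
linearized equation and comparing it with $w_-$ through a regularized
quotient. Here the Cauchy--Schwarz inequality for the second variation shows
at once that $w_-$ is itself a solution. This is the null sequence idea of
criticality theory \cite{pt,pinchover}.

\emph{Rigidity.} The Poincar\'e formula of \cite{fmv,cmr,cfmmr} involves
$|\nabla u|/w$, which is a priori singular at $\partial\Omega$, and its proof
in \cite{cfmmr} needs a regularization and Hopf's lemma. We use instead the
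bounded reciprocal $\theta=w/|\nabla u|$. It is a positive supersolution of a
Neumann problem, and one test function shows that it is constant. Such
quotients are familiar from \cite{bcn,ac}. The Neumann condition is a form of
the boundary cancellation discovered by Farina and Valdinoci \cite{fv} and
developed in \cite{fmv,cmr}.

\emph{Splitting.} As in \cite{fmv,cfmmr}, we follow the flow of
$\nabla u/|\nabla u|$ and use uniqueness for an ODE. The analysis of exit
times and of surjectivity is reduced to one remark: the joint level sets of
$u$ and $|\nabla u|$ are closed in $M$.

The only result of elliptic theory needed for Theorem \ref{teo_main} is the
interior Harnack inequality. For Theorem \ref{teo_CMC} we also avoid the
unique continuation principle, nodal set estimates and sets of finite
perimeter.

\subsection{General operators}

Only the first stage depends on the form of $\MM$. Following \cite{cfmmr}, we
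therefore consider solutions $u\in C^2(\overline\Omega)$ of
\begin{equation}\label{eq_gen}
\left\{\begin{array}{ll}
\diver\big(a(|\nabla u|)\nabla u\big)+f(u)=0 & \text{in }\Omega,\\[0.1cm]
u=b_j,\quad \partial_\eta u=c_j & \text{on }\partial_j\Omega,
\end{array}\right.
\end{equation}
where $a\in C^1([0,\infty))$, and $\lambda_1(t)=(ta(t))'$ and
$\lambda_2(t)=a(t)$ are positive on $[0,\infty)$. Set
\[
q=|\nabla u|,\qquad Y=a(q)\nabla u,\qquad \nu=\nabla u/q\ \text{ where }q>0 .
\]
Let $A$ be the symmetric endomorphism with eigenvalue $\lambda_1(q)$ on $\nu$
and $\lambda_2(q)$ on $\nu^\perp$, with $A=a(0)\,\mathrm{Id}$ where $q=0$. It
is continuous and positive definite on $\overline\Omega$, and we write
$|V|_A^2=\ip{AV}{V}$. The linearized operator and its bilinear form are
\[
Lv=\diver(A\nabla v)+f'(u)v,\qquad
\BB(v,\psi)=\int_\Omega\big(\ip{A\nabla v}{\nabla\psi}-f'(u)v\psi\big).
\]
The solution is \emph{stable} if $\BB(\psi,\psi)\ge0$ for all
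$\psi\in C_c^\infty(\Omega)$. The next result is \cite[Theorem 15]{cfmmr},
without the assumptions $a\in C^{1,1}_{\rm loc}$ and $u\in C^3(\Omega)$.

\begin{theorem}\label{teo_gen}
Suppose that $\Ric\ge0$ in $\Omega$, and let $u\in C^2(\overline\Omega)$ be a
stable solution of \eqref{eq_gen} with
\[
\int_{\Omega\cap B_R}q^2\max\{\lambda_1(q),\lambda_2(q)\}=O(R^2\log R).
\]
If a bounded $C^1$ Killing field $X$ on $\overline\Omega$ satisfies
\eqref{eq_X}, then i), ii) and iii) of Theorem \ref{teo_main} hold.
\end{theorem}

Section \ref{sec_id} contains the identities that we need. The cut-off
functions are built in Section \ref{sec_energy}, monotonicity is proved in
Section \ref{sec_mono}, and Section \ref{sec_split} completes the proofs of
Theorems \ref{teo_main} and \ref{teo_gen}. Theorem \ref{teo_CMC} is deduced in
Section \ref{sec_eucl}.

\section{The linearized equation}\label{sec_id}

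From now on $u\in C^2(\overline\Omega)$ solves \eqref{eq_gen}. Let $S$ be the
Hessian of $u$, seen as an endomorphism. Where $q>0$, let $P$ be the
orthogonal projection onto $\nu^\perp$ and let $e_1,\dots,e_{n-1}$ be an
orthonormal basis of $\nu^\perp$. The field $Y$ is $C^1$, and by the chain
rule
\begin{equation}\label{eq_chain}
\nabla Y=AS,\qquad\text{and, where }q>0,\qquad
\nabla q=S\nu,\quad \nabla\nu=q^{-1}PS .
\end{equation}
The following identities are known, see \cite{fsv,cfmmr}. Both come from one
commutation formula.

\begin{lemma}\label{lem_id}
If $X$ is a Killing field, then $w=\ip{\nabla u}{X}$ solves $Lw=0$ weakly in
$\Omega$. Moreover, weakly in $\Omega\cap\{q>0\}$,
\begin{equation}\label{eq_bochner}
Lq=\frac Qq,\qquad\text{where}\quad
Q=a(q)\Ric(\nabla u,\nabla u)+\sum_{i=1}^{n-1}|Se_i|_A^2 .
\end{equation}
\end{lemma}

\begin{proof}
For smooth vector fields $V,Z$, the Ricci identity reads
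\begin{equation}\label{eq_ricci}
\diver(\nabla_VZ)=V(\diver Z)+\Ric(V,Z)+\tr(\nabla V\circ\nabla Z).
\end{equation}
If we multiply by a test function and integrate the first two terms by parts,
only first derivatives of $V$ and $Z$ remain. By approximation,
\eqref{eq_ricci} thus holds weakly for $C^1$ fields.

Take $V=\nu$ and $Z=Y$. By \eqref{eq_chain} and $\diver Y=-f(u)$,
\[
\nabla_\nu Y=A\nabla q,\qquad \nu(\diver Y)=-f'(u)q,\qquad
\tr(\nabla\nu\circ\nabla Y)=\frac{\tr(PSAS)}q=\frac1q\sum_{i=1}^{n-1}|Se_i|_A^2,
\]
which gives \eqref{eq_bochner}.

Since $\nabla X$ is skew-symmetric, $\nabla w=SX-\nabla_{\nabla u}X$ and
$\nabla_{\nabla u}X\perp\nabla u$. Hence $A\nabla w=\nabla_XY-\nabla_YX$. The
last two terms of \eqref{eq_ricci} are symmetric in $V$ and $Z$, so
\[
\diver(A\nabla w)=X(\diver Y)-Y(\diver X)=-f'(u)w. \qedhere
\]
\end{proof}

We use the divergence theorem in the following form. Let
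$\psi\in\lip_c(\overline\Omega)$. Let $Z$ and $g$ be continuous in a
neighbourhood $U$ of $\operatorname{supp}\psi$ in $\overline\Omega$, with
$\diver Z=g$ weakly in $U\cap\Omega$. Then
\begin{equation}\label{eq_div}
\int_\Omega\big(g\psi+\ip{Z}{\nabla\psi}\big)
=-\int_{\partial\Omega}\psi\ip{Z}{\eta}.
\end{equation}
To see this, put
\begin{equation}\label{eq_chi}
\chi_\eps(t)=\min\{1,(t/\eps-1)_+\},
\end{equation}
test the equation with $\psi\chi_\eps(d)$, where
$d=\operatorname{dist}(\cdot,\partial\Omega)$, and let $\eps\to0$. The
boundary integral comes from the coarea formula, since $d$ is $C^2$ up to
$\partial\Omega$ near its compact subsets, and $\nabla d=\eta$ on
$\partial\Omega$.

\section{Moderate energy growth}\label{sec_energy}

The next notion is taken from \cite{cfmmr}.

\begin{definition}
The solution $u$ has \emph{moderate energy growth} if there are functions
$\varphi_k\in\lip_c(\overline\Omega)$ with $0\le\varphi_k\le1$, equal to $1$
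on any given compact set for large $k$, such that
\[
\EE(\varphi_k)\to0,\qquad\text{where}\quad
\EE(\varphi)=\int_\Omega q^2|\nabla\varphi|_A^2 .
\]
\end{definition}

We obtain it from a standard logarithmic cut-off, compare
\cite{moschini,cfmmr}.

\begin{lemma}\label{lem_log}
Let $\rho:\overline\Omega\to[0,\infty)$ be proper and locally Lipschitz. If
\[
\int_{\{\rho<R\}}q^2|\nabla\rho|_A^2=O(R^2\log R),
\]
then $u$ has moderate energy growth.
\end{lemma}

\begin{proof}
For $k\ge2$ let $\varphi_k=1$ where $\rho\le e^k$, $\varphi_k=0$ where
$\rho\ge e^{k^2}$, and $\varphi_k=2-\log\log\rho/\log k$ in between. On the
shell $\{e^m\le\rho<e^{m+1}\}$ we have
$|\nabla\varphi_k|_A\le|\nabla\rho|_A/(me^m\log k)$. Summing over the shells,
\[
\EE(\varphi_k)\le\frac{C}{\log^2k}\sum_{m=k}^{k^2-1}\frac1m
\le\frac{C'}{\log k}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop_energy}
Let $u$ solve \eqref{eq_cap}, with $\Ric\ge0$ in $\Omega$ and
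$|\Omega\cap B_R|=O(R^2\log R)$. If (I) or (II) holds, then $u$ has moderate
energy growth.
\end{proposition}

\begin{proof}
Let $W=\sqrt{1+q^2}$ and $\mu=\ip{Y}{\nabla u}=q^2/W$. Here $|Y|\le1$,
$\lambda_1(q)=W^{-3}$ and $\lambda_2(q)=W^{-1}$. Put $\rho=r+|u-b|$, where
$b=\inf_\Omega u$ in case (II). Both $|\nabla r|_A^2$ and $|\nabla u|_A^2$ are
at most $1/W$, so
\begin{equation}\label{eq_rho}
q^2|\nabla\rho|_A^2\le4\mu .
\end{equation}
By Lemma \ref{lem_log}, it suffices to prove that
$\int_{\{\rho<R\}}\mu=O(R^2\log R)$.

\medskip\noindent\textbf{Case (I).}
Let $\tau=\max\{-R,\min\{u-b,R\}\}$ and $\psi=\min\{1,(2-r/R)_+\}$. Since
$\tau$ lies between $0$ and $u-b$, we have $\tau f(u)\le C$ with $C\geq0$
independent of $R$. Formula \eqref{eq_div} for $Y$ and $\tau\psi$ gives
\begin{align*}
\int_{\{\rho<R\}}\mu\le\int_\Omega\psi\ip{Y}{\nabla\tau}
&=\int_\Omega\psi\tau f(u)-\int_\Omega\tau\ip{Y}{\nabla\psi}
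-\int_{\partial_\star\Omega}\psi\tau\ip{Y}{\eta}\\
&\le(C+1)|\Omega\cap B_{2R}|+\int_{\partial_\star\Omega\cap B_{2R}}|u-b|,
\end{align*}
which is $O(R^2\log R)$.

\medskip\noindent\textbf{Case (II).}
Let $K=1+\sup_j|c_j|$ and $G=\{q>K\}$. As $q=|c_j|$ on $\partial_j\Omega$, the
closure of $G$ does not meet $\partial\Omega$. Define
\[
h=(1-K/q)\mathbf 1_G,\qquad \zeta=(1-\rho/R)_+,\qquad
J=\int_\Omega\zeta h\mu,\qquad V_R=|\Omega\cap B_R| .
\]
Since $f'(u)\le0$, \eqref{eq_bochner} gives $\diver(A\nabla q)\ge Q/q\ge0$
where $q>0$. Testing with $\zeta^4(q-K)_+=\zeta^4qh$, we get
\[
D:=\int_G\zeta^4\big(|\nabla q|_A^2+hQ\big)
\le-4\int_G\zeta^3qh\ip{A\nabla q}{\nabla\zeta}.
\]
By the Cauchy--Schwarz inequality, \eqref{eq_rho} and $0\le\zeta h\le1$,
\begin{equation}\label{eq_cacc}
D\le16\int_G\zeta^2h^2q^2|\nabla\zeta|_A^2\le\frac{64J}{R^2}.
\end{equation}

The field $hY$ is locally Lipschitz. Its divergence vanishes a.e.\ outside
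$G$, and in $G$
\[
\diver(hY)=h\tr(AS)+\frac{K\,\partial_\nu q}{qW}.
\]
Since $A^2\le A$ and $S\nu=\nabla q$, we have
$(\tr AS)^2\le n|AS|^2\le n(|\nabla q|_A^2+Q)$. Moreover,
$(\partial_\nu q)^2\le W^3|\nabla q|_A^2$ and $W\le2q^2$ in $G$. Therefore
\begin{equation}\label{eq_divhY}
\big(\diver(hY)\big)^2\le(2n+4K^2)\big(|\nabla q|_A^2+hQ\big)
\qquad\text{in }G.
\end{equation}
Recall that now $\rho=r+u-b$. Integrating by parts, and then using
\eqref{eq_divhY} and \eqref{eq_cacc},
\[
J-V_R\le\int_\Omega\zeta h\ip{Y}{\nabla u+\nabla r}
=\frac R2\int_\Omega\zeta^2\diver(hY)
\le CR\sqrt{V_RD}\le8C\sqrt{V_RJ},
\]
where $C=C(n,K)$. As $J$ is finite, it follows that $J\le C'V_R$. On
$\{\rho<R/2\}$ we have $\mu\le2K$ if $q\le2K$, and $\zeta h\ge1/4$ otherwise.
Hence
\[
\int_{\{\rho<R/2\}}\mu\le2KV_R+4J=O(R^2\log R). \qedhere
\]
\end{proof}

\section{Stability and monotonicity}\label{sec_mono}

In this section and the next, $\Omega_0\subseteq\Omega$ is a connected open
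set such that
\begin{equation}\label{eq_Om0}
\nabla u=0\qquad\text{on }\partial\Omega_0\cap\Omega .
\end{equation}
For Theorems \ref{teo_main} and \ref{teo_gen} the reader may take
$\Omega_0=\Omega$. The general case serves only for Theorem
\ref{teo_CMC}(iv).

We use the following consequence of the Harnack inequality
\cite[Theorem 8.20]{gt}. Let $v\ge0$ be a continuous $H^1_{\rm loc}$ weak
solution of $\diver(\mathcal A\nabla v)+cv=0$ in a connected open set, with
$\mathcal A$ and $c$ continuous and $\mathcal A$ positive definite. Then
either $v>0$ or $v\equiv0$.

\begin{proposition}\label{prop_mono}
Let $u$ be stable with moderate energy growth. Let $X$ be a bounded Killing
field on $\overline\Omega$ such that $w=\ip{\nabla u}{X}\ge0$ on
$\partial\Omega_0$. Then one of the following holds:
\[
w>0\ \text{ in }\Omega_0;\qquad w\equiv0\ \text{ in }\Omega_0;\qquad
\Omega_0=\Omega\ \text{ and }\ w<0\ \text{ in }\Omega .
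\]
\end{proposition}

\begin{proof}
The function $v=\max\{-w,0\}\mathbf 1_{\Omega_0}$ is locally Lipschitz on
$\overline\Omega$ and vanishes on $\partial\Omega$. Thus $v\varphi_k$ and
$v\varphi_k^2$ are $H^1$ limits of functions in $C_c^\infty(\Omega)$ with
uniformly bounded supports. They are therefore admissible in the stability
inequality and in the equation $Lw=0$. Since $w=-v$ on $\{v>0\}$, that
equation gives $\BB(v,v\varphi_k^2)=0$. Hence
\[
\BB(v\varphi_k,v\varphi_k)
=\BB(v,v\varphi_k^2)+\int_\Omega v^2|\nabla\varphi_k|_A^2
\le\|X\|_\infty^2\,\EE(\varphi_k)\to0 .
\]
Let $\psi\in C_c^\infty(\Omega)$. For large $k$ we have $\varphi_k=1$ near
$\operatorname{supp}\psi$, and the Cauchy--Schwarz inequality for the
non-negative form $\BB$ yields
\[
\BB(v,\psi)^2=\BB(v\varphi_k,\psi)^2
\le\BB(v\varphi_k,v\varphi_k)\,\BB(\psi,\psi)\to0 .
\]
So $Lv=0$ in all of $\Omega$, and either $v>0$ or $v\equiv0$. If $v>0$, the
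third alternative holds. If $v\equiv0$, then $w\ge0$ in $\Omega_0$, and the
Harnack inequality for $w$ gives one of the first two.
\end{proof}

\section{The angle function and splitting}\label{sec_split}

\begin{proposition}\label{prop_angle}
Let $\Ric\ge0$ in $\Omega$ and let $u$ have moderate energy growth. Let $X$ be
a Killing field on $\overline\Omega$ with $w=\ip{\nabla u}{X}>0$ in
$\Omega_0$. Then $\theta=\ip{\nu}{X}$ is constant in $\Omega_0$, and
\begin{equation}\label{eq_parallel}
q>0,\qquad\nabla\nu=0,\qquad P\nabla q=0\qquad\text{in }\Omega_0 .
\end{equation}
\end{proposition}

\begin{proof}
Clearly $q>0$ in $\Omega_0$. Let $U=\overline{\Omega}_0\cap\{q>0\}$. Each
point of $U$ has a neighbourhood $O$ such that $O\cap\Omega$ is connected and
$q>0$ on $O\cap\overline\Omega$. By \eqref{eq_Om0},
$O\cap\Omega\subseteq\Omega_0$. Thus $U$ is open in $\overline\Omega$ and
$U\cap\Omega=\Omega_0$.

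The function $\theta=w/q$ is $C^1$ in $U$, and
$q^2\nabla\theta=q\nabla w-w\nabla q$. By Lemma \ref{lem_id},
\begin{equation}\label{eq_theta}
\diver(q^2A\nabla\theta)=q\,Lw-w\,Lq=-\theta Q\qquad\text{weakly in }\Omega_0 .
\end{equation}
On $U\cap\partial\Omega$ both $u$ and $q$ are locally constant. So
$\nu=\pm\eta$ and $\nabla_\nu\nu=q^{-1}P\nabla q=0$ there, and
\begin{equation}\label{eq_neumann}
\ip{A\nabla\theta}{\nu}
=\lambda_1(q)\big(\ip{\nabla_\nu\nu}{X}+\ip{\nu}{\nabla_\nu X}\big)=0
\qquad\text{on }U\cap\partial\Omega .
\end{equation}
For $\varphi\in\lip_c(U)$, apply \eqref{eq_div} to the field
$q^2A\nabla\theta$ and the function $\varphi^2e^{-\theta}$. By
\eqref{eq_theta} and \eqref{eq_neumann},
\[
\int_{\Omega_0}\varphi^2e^{-\theta}\big(\theta Q+q^2|\nabla\theta|_A^2\big)
=2\int_{\Omega_0}\varphi e^{-\theta}q^2\ip{A\nabla\theta}{\nabla\varphi}.
\]
Since $\theta>0$ and $Q\ge0$, the Cauchy--Schwarz inequality gives
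\begin{equation}\label{eq_key}
\int_{\Omega_0}\varphi^2e^{-\theta}\big(\theta Q+q^2|\nabla\theta|_A^2\big)
\le4\,\EE(\varphi).
\end{equation}
Choose $\varphi=\varphi_k\,\chi_\eps(q)\mathbf 1_U$, with $\chi_\eps$ as in
\eqref{eq_chi}. Then
\[
\EE(\varphi)\le2\,\EE(\varphi_k)
+8\int_{\{\eps<q<2\eps\}}\varphi_k^2|\nabla q|_A^2 .
\]
The last integral tends to $0$ as $\eps\to0$ by dominated convergence, because
$|\nabla q|\le|S|$. Let $\eps\to0$ and then $k\to\infty$ in \eqref{eq_key}. By
Fatou's lemma, $\nabla\theta=0$ and $Q=0$ in $\Omega_0$. The latter forces
$SP=0$, hence $PS=0$ by symmetry, and \eqref{eq_parallel} follows from
\eqref{eq_chain}.
\end{proof}

\begin{lemma}\label{lem_split}
Assume \eqref{eq_parallel}. Then the flow $\Phi$ of $\nu$ is an isometry from
$I\times N$ onto $\Omega_0$, for some open interval $I$ and some complete,
totally geodesic hypersurface $N$ of $M$. Moreover, $u(\Phi_t(x))=y(t)$ for
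$x\in N$, with $y'>0$.
\end{lemma}

\begin{proof}
For $\alpha\in\R$ and $\beta>0$, the set
\[
\Sigma(\alpha,\beta)=\{x\in\Omega_0:\ u(x)=\alpha,\ q(x)=\beta\}
\]
is closed in $M$. Indeed, by \eqref{eq_Om0} a limit point $p\notin\Omega_0$
would lie on some $\partial_j\Omega$ with $b_j=\alpha$ and $|c_j|=\beta\ne0$.
But $c_j\neq0$ implies that $u\ne b_j$ at all points of $\Omega$ near $p$.

Call \emph{leaves} the connected components of the level sets of $u$ in
$\Omega_0$. By \eqref{eq_parallel}, a leaf $N$ is totally geodesic and $q$ is
constant on it. Thus $N$ is a closed subset of some $\Sigma(\alpha,\beta)$, so
it is closed in $M$ and complete.

The integral curves of $\nu$ are geodesics. Since $\diver\nu=0$, along them
\eqref{eq_gen} becomes
\[
u'=q,\qquad\big(qa(q)\big)'=-f(u).
\]
Uniqueness holds for this system, as $s\mapsto sa(s)$ has a $C^1$ inverse.
Therefore the values of $u$ and $q$ at $\Phi_t(x)$ do not depend on $x\in N$.

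For fixed $t$, let $N_t$ be the open set of those $x\in N$ for which
$\Phi_t(x)$ is defined. Suppose that $x_k\in N_t$ and $x_k\to x\in N$. For
each $s$ between $0$ and $t$, the points $\Phi_s(x_k)=\exp_{x_k}(s\nu)$ lie in
one and the same $\Sigma(\alpha,\beta)$. Hence their limit $\exp_x(s\nu)$ lies
in $\Omega_0$. As $\nu$ is parallel, this geodesic is an integral curve, and
$x\in N_t$. So $N_t$ is empty or equal to $N$. In other words, all the
integral curves issuing from $N$ have the same maximal interval $I_N$.

Since $\nu$ is a parallel unit field normal to $N$, the map
$\Phi:I_N\times N\to\Omega_0$ is a local isometry. In particular, its image
$O_N$ is open. It is injective, because $u(\Phi_t(x))=y(t)$ with $y'>0$ and
each $\Phi_t$ is injective. For $t\in I_N$ the connected set $\Phi_t(N)$ lies
in a leaf $N'$, and in the same way $\Phi_{-t}(N')\subseteq N$. Hence
$\Phi_t(N)=N'$ and $O_{N'}=O_N$. It follows that the open sets $O_N$, which
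cover $\Omega_0$, are pairwise equal or disjoint. By connectedness,
$O_N=\Omega_0$.
\end{proof}

Propositions \ref{prop_mono} and \ref{prop_angle} and Lemma \ref{lem_split}
combine as follows.

\begin{theorem}\label{teo_local}
Let $\Ric\ge0$ in $\Omega$, and let $u$ be stable with moderate energy growth.
Let $X$ be a bounded Killing field on $\overline\Omega$ such that
$\ip{\nabla u}{X}$ is non-negative on $\partial\Omega_0$ and positive
somewhere in $\overline{\Omega}_0$. Then the conclusions of Lemma
\ref{lem_split} hold, and $\ip{\partial_t}{X}$ is a positive constant.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{teo_main} and \ref{teo_gen}]
The solution has moderate energy growth, by Proposition \ref{prop_energy} for
Theorem \ref{teo_main} and by Lemma \ref{lem_log} with $\rho=r$ for Theorem
\ref{teo_gen}. On $\partial_j\Omega$ we have
$\ip{\nabla u}{X}=c_j\ip{\eta}{X}$. By \eqref{eq_X}, Theorem \ref{teo_local}
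applies with $\Omega_0=\Omega$ and gives $\Omega=I\times N$. Since
$\partial\Omega\ne\emptyset$, the manifold $\Omega$ is not complete, and so
$I\ne\R$. After a translation and possibly a reflection of $t$, we have
$I=(0,T)$.
\end{proof}

\section{Capillary CMC graphs in Euclidean space}\label{sec_eucl}

The deduction of Theorem \ref{teo_CMC} follows the case analysis of
\cite{cfmmr}.

\begin{proof}[Proof of Theorem \ref{teo_CMC}]
Since $f'=0$ and at most two of the $c_j$ are non-zero, $u$ is stable and
satisfies (II). By Proposition \ref{prop_energy} it has moderate energy
growth. We apply Theorem \ref{teo_local} to constant fields $X$. In its
conclusion $N$ is a hyperplane, and $y$ solves
$\big(y'/\sqrt{1+y'^2}\big)'=-H$. Thus $y$ is affine if $H=0$. If $H\ne0$, its
graph is an arc of a circle and $I$ is bounded.

On a transverse component we may assume $\ip{\eta}{v}\not\equiv0$ also when
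$n=2$. Otherwise the component is a line, and we replace $v$ by $\eta$.

\smallskip
(i). If $c_1\ne0$, take $X=\pm v$. If $c_1=0$, take $X=\nabla u(x_0)$ at a
point $x_0$ where the gradient is not zero. In both cases Theorem
\ref{teo_local} applies to $\Omega$, which is a half-space because
$\partial\Omega$ is connected. Hence $H=0$ and $u$ is affine, and the volume
bound forces $n=2$.

\smallskip
(ii). Take $X=\pm v$. As $\partial\Omega$ is disconnected, $\Omega$ is a slab.
The gradient vanishes on one of its faces, so $u$ is not affine and $H\ne0$.

\smallskip
(iii). If $\ip{\eta}{v}\not\equiv0$ on $\partial_\star\Omega$, take $X=c_1v$.
Otherwise $n=2$ and $\partial_1\Omega$, $\partial_2\Omega$ are parallel lines
with $\Omega$ between them, and we first replace $v$ by the interior normal of
$\partial_1\Omega$. In both cases Theorem \ref{teo_local} gives the
conclusion.

\smallskip
(iv). We have $H\ne0$, for otherwise the Harnack inequality applied to
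$u-\inf u$ would make $u$ constant. So $u$ is not constant on any open set.
Hence $\Omega\setminus\Gamma$ is dense in $\Omega$, and it is disconnected as
soon as a subset of $\Gamma$ disconnects $\Omega$.

Each component $\Omega_0$ of $\Omega\setminus\Gamma$ satisfies \eqref{eq_Om0},
and its closure meets $\partial_\star\Omega$. If it did not, then $\nabla u=0$
on $\partial\Omega_0$, and Proposition \ref{prop_mono} would give
$\ip{\nabla u}{X}\ge0$ in $\Omega_0$ for every $X\in\R^n$, making $u$ constant
there. On the other hand, as seen in the proof of Proposition
\ref{prop_angle}, the disjoint sets $\overline{\Omega}_0\cap\{q>0\}$ are open
in $\overline\Omega$, and they cover $\partial_\star\Omega$. So each of
$\partial_1\Omega$, $\partial_2\Omega$ meets exactly one of them. There are
thus exactly two components $\Omega_1,\Omega_2$, with
$\overline{\Omega}_j\cap\partial_\star\Omega=\partial_j\Omega$.

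By transversality, Theorem \ref{teo_local} applies to each $\Omega_j$, which
is therefore a slab where $u$ is one-dimensional. These slabs are disjoint,
and the union of their closures is the connected set $\overline\Omega$. Hence
they are parallel and share a face. So $\Omega$ is a slab and $u$ is
one-dimensional, with $H\neq0$.

For the last assertion, let $\inf u<b_j$ for $j\ge3$. A limit point of
$\Gamma$ on $\partial\Omega$ would have $\nabla u=0$ and $u=\inf u$, which no
boundary component allows. Thus $\Gamma$ is closed in $\R^n$. Recall that CMC
graphs are real analytic. At $p\in\Gamma$ we have $\Delta u=-H\ne0$, so
$u_{x_ix_i}(p)\ne0$ for some $i$. In a small neighbourhood of $p$, the set
$\{u_{x_i}=0\}$ is then a connected analytic hypersurface, and $\Gamma$ is the
zero set in it of the analytic function $u-\inf u$. Hence, in this
neighbourhood, either $\Gamma$ is the whole hypersurface, or it is
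$\haus^{n-1}$-null (and discrete if $n=2$).

The points of the first kind form a hypersurface $\Gamma'\subseteq\Omega$
which is closed in $\R^n$, and non-empty by hypothesis. By the Jordan--Brouwer
theorem \cite{lima}, a smooth hypersurface that is closed as a subset
separates $\R^n$. Each component of $\R^n\setminus\Gamma'$ has a boundary
point on $\Gamma'$ and so meets $\Omega$. Therefore $\Gamma'$ disconnects
$\Omega$.
\end{proof}

\end{document}
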